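\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title{Dimension approximation by counting Bowen balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Wang and Zhao proved that the Lyapunov dimension of an ergodic measure of positive entropy on a $C^{1+\alpha}$ repeller is a limit of Carath\'eodory singular dimensions of compact invariant sets. They also proved that the Hausdorff and box dimensions of a hyperbolic measure with positive entropy and two Lyapunov exponents are limits of dimensions of horseshoes, for $C^{1+\alpha}$ diffeomorphisms and for $C^1$ diffeomorphisms with dominated Oseledets splitting. We give simpler proofs of all three theorems, based on one cone inequality and on counting Bowen balls. They need no holonomy maps, no non-additive variational principle and no Ledrappier--Young theory.
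\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic ergodic measure of positive entropy is in many respects a limit of uniformly hyperbolic sets. When the diffeomorphism is $C^{1+\alpha}$, there are horseshoes whose entropy, Lyapunov exponents and Birkhoff averages are arbitrarily close to those of the measure.

This goes back to Katok \cite{Ka} and to the supplement by Katok and Mendoza in \cite{KH}. Avila, Crovisier and Wilkinson \cite{ACW} made the control of the whole Lyapunov spectrum explicit. Gelfert \cite{Ge} and Wang, Zou and Cao \cite{WZC} treated $C^1$ diffeomorphisms with a dominated splitting, and Cao, Pesin and Zhao \cite{CPZ} treated non-conformal repellers.

One can ask whether dimension is approximated too. For SRB measures, see Mendoza \cite{Me} and Wang, Qu and Cao \cite{WQC}. Without the SRB assumption, Cao, Wang and Zhao \cite{CWZ} proved Theorems \ref{A}, \ref{B} and \ref{C} below. They deduce the first from the approximation and dimension theorems of \cite{CPZ}, the sub-additive variational principle \cite{CFH} and the pressure formula of \cite{CHZ}. For the other two, they estimate the stable and unstable slices of a horseshoe by roots of non-additive pressure equations. They then combine the slices using the regularity of holonomies, which in the $C^1$ case involves a perturbation to a $C^2$ map. The dimension of the measure is taken from \cite{LY,BPS,WC}.

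In this paper we prove the same theorems directly. With two exponents $\lambda_u>0>\lambda_s$, the points that follow an orbit from time $-m$ to time $n$ form an almost round ball of radius $\rho$ when $n\lambda_u\approx m|\lambda_s|\approx|\log\rho|$. About $e^{(m+n)h}$ such sets are needed, where $h$ is the entropy. So the dimension is about $h/\lambda_u+h/|\lambda_s|$, for the horseshoe and for the measure alike, and there is no need to look at slices. For diffeomorphisms we quote the existence of Katok's horseshoes, as \cite{CWZ} does, and prove every dimension estimate. For repellers we also construct the invariant sets, using the same cone inequality.

The ingredients are classical. Two-sided Bowen balls, together with Ma\~n\'e's partition lemma \cite{Man}, are Young's method for measures on surfaces \cite{Yo}. Fathi \cite{Fa} bounded the box dimension of a hyperbolic set by entropy and hyperbolicity rates in the same spirit. Wang and Cao \cite{WC} estimated the dimension of measures under $C^1$ domination, and Tong \cite{To} has more general results on that question. Our construction in a repeller is a short version of the Katok-type construction in \cite{CPZ}, and the use of cones along shadowing orbits is close to Kalinin \cite{Kal}. Our contribution is to show that these elementary arguments suffice.

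Section \ref{prelim} collects definitions and standard tools. The theorems are stated in Section \ref{results} and proved in Section \ref{proofs}.

\section{Definitions and preliminaries}\label{prelim}

\subsection{Topological and measure theoretic pressures}
Let $f$ be a continuous map of a compact metric space $(X,d)$. Put $d_n(x,y)=\max_{0\le k<n}d(f^kx,f^ky)$ and $B_n(x,r)=\{y:d_n(x,y)<r\}$. Let $\Phi=\{\phi_n\}$ be a sequence of continuous functions that is \emph{sub-additive}, meaning $\phi_{m+n}\le\phi_n+\phi_m\circ f^n$. For $Z\subset X$ and $p\in\mathbb R$, set
\[
\mathcal M(Z,\Phi,p,r)=\lim_{N\to\infty}\inf\sum_i\exp\Big(-pn_i+\sup_{B_{n_i}(x_i,r)}\phi_{n_i}\Big).
\]
The infimum is over countable covers of $Z$ by balls $B_{n_i}(x_i,r)$ with $n_i\ge N$, and we call the $i$-th term the \emph{weight} of the $i$-th ball. This quantity is countably sub-additive in $Z$. Let $P_Z(f,\Phi,r)$ be the value of $p$ at which it jumps from $\infty$ to $0$. The pressures of $Z$ and of an invariant measure $\mu$ are
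\[
P_Z(f,\Phi)=\liminf_{r\to0}P_Z(f,\Phi,r),\qquad
P_\mu(f,\Phi)=\liminf_{r\to0}\inf_{\mu(Z)=1}P_Z(f,\Phi,r).
\]

\subsection{Dimensions of sets and measures}
The symbol $\Dim$ stands for any one of $\dim_H$, $\underline{\dim}_B$ and $\overline{\dim}_B$. For a probability measure $\mu$, put $\Dim\mu=\lim_{\delta\to0}\inf\{\Dim Z:\mu(Z)\ge1-\delta\}$. Let $\underline d_\mu(x)$ and $\overline d_\mu(x)$ be the lower and upper limits of $\log\mu(B(x,\rho))/\log\rho$ as $\rho\to0$. We use two facts about measures on manifolds \cite{Yo}. If $\underline d_\mu\ge s$ a.e., then every set of full measure has Hausdorff dimension at least $s$. If $\underline d_\mu=\overline d_\mu=s$ a.e., then $\Dim\mu=s$.

\subsection{Tools from ergodic theory}
Here $f$ is a $C^1$ map of a compact Riemannian manifold $M$ of dimension $m_0$, and $\mu$ is ergodic with entropy $h$. For a partition $\xi$, let $\xi_n(x)$ be the atom of $\bigvee_{k=0}^{n-1}f^{-k}\xi$ containing $x$. Invariant null sets are discarded without comment.

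\smallskip
\noindent\textbf{(E1)} (Brin--Katok \cite{BK}.) Given $\eps>0$, for every small $r$ and a.e.\ $x$, all limit points of $-\frac1n\log\mu(B_n(x,r))$ lie in $(h-\eps,h+\eps)$.

\smallskip
\noindent\textbf{(E2)} (Shannon--McMillan--Breiman \cite{Ch}.) If $\xi$ is a countable partition of finite entropy, then $-\frac1n\log\mu(\xi_n(x))\to h_\mu(f,\xi)\le h$ a.e.

\smallskip
\noindent\textbf{(E3)} (Ma\~n\'e \cite[Lemma 2]{Man}.) If $\psi:M\to(0,1)$ and $\log\psi\in L^1(\mu)$, there is a countable partition of finite entropy whose atom at a.e.\ $x$ has diameter at most $\psi(x)$.

\smallskip
\noindent\textbf{(E4)} (Oseledets--Pesin reduction \cite[Theorem S.2.10]{KH}.) Let $f$ be a diffeomorphism. Write $\mathbb R^{m_0}=\bigoplus V_\lambda$, where $\lambda$ runs over the Lyapunov exponents and $\dim V_\lambda$ is the multiplicity. Let $\|v\|$ be the largest Euclidean norm of a component of $v$. Let $\mathcal A_\eps$ be the set of matrices $A$ that preserve each $V_\lambda$ and satisfy $e^{\lambda-\eps}\|v\|\le\|Av\|\le e^{\lambda+\eps}\|v\|$ on it. For every $\eps>0$ there are measurable frames (isomorphisms) $C_x:\mathbb R^{m_0}\to T_xM$, a set $G$ of positive measure and $\ell\ge1$ such that
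\[
C_{fx}^{-1}\,D_xf\,C_x\in\mathcal A_\eps\ \text{ a.e.},\qquad
\|C_{f^kx}^{\pm1}\|\le\ell e^{\eps|k|}\ \text{ for }x\in G,\ k\in\mathbb Z.
\]
This is a theorem about linear cocycles, so it also holds over the natural extension of a repeller.

\smallskip
For invertible $f$, define the two-sided sets
\[
B_{m,n}(x,r)=f^mB_{m+n+1}(f^{-m}x,r),\qquad \xi_{m,n}(x)=f^m\xi_{m+n+1}(f^{-m}x),
\]
which decrease in $m$ and $n$. If $\mu(G)>0$, Birkhoff's theorem shows that for a.e.\ $x$ every large $m$ admits $m'\le m\le m''$ with
\begin{equation}\label{returns}
f^{-m'}x,\ f^{-m''}x\in G,\qquad m''-m'=o(m).
\end{equation}
Apply this to a set $G$ on which the estimate in (E1) or (E2) is uniform. It follows that both statements hold for the two-sided sets as $m,n\to\infty$, with $\frac1{m+n}$ in place of $\frac1n$.

\section{Statements of main results}\label{results}

\subsection{Dimension approximation for uniformly expanding systems}
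A compact invariant set $\Lambda$ is a \emph{repeller} if two conditions hold. First, $\Lambda=\{x:f^nx\in U\text{ for all }n\ge0\}$ for some open $U\supset\Lambda$. Second, $|D_xf(v)|\ge\kappa|v|$ on $T_\Lambda M$ for some $\kappa>1$. Bowen balls and pressures refer to $f|_\Lambda$.

Let $\sigma_1\le\dots\le\sigma_{m_0}$ be the singular values of $D_xf^n$, and let $0<\chi_1\le\dots\le\chi_{m_0}$ be the Lyapunov exponents of an ergodic measure $\mu$ on $\Lambda$. For $t\in[0,m_0]$ put
\[
\varphi^t(x,f^n)=\sum_{i\le[t]}\log\sigma_i+(t-[t])\log\sigma_{[t]+1},\qquad
\chi(t)=\sum_{i\le[t]}\chi_i+(t-[t])\chi_{[t]+1}.
\]
The sequence $\Phi_f(t)=\{-\varphi^t(\cdot,f^n)\}$ is sub-additive. By Oseledets' theorem, $\frac1n\varphi^t(x,f^n)\to\chi(t)$ a.e.\ and in $L^1$.

Let $j\ge0$ be the largest integer with $\chi(j)\le h_\mu(f)$. The \emph{Lyapunov dimension} of $\mu$ is
\[
\dim_{\mathrm L}\mu=j+\frac{h_\mu(f)-\chi(j)}{\chi_{j+1}},
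\]
read as $m_0$ when $j=m_0$. Since $h_\mu(f)\le\chi(m_0)$ by Ruelle's inequality, it is the unique solution of $\chi(t)=h_\mu(f)$.

The \emph{Carath\'eodory singular dimension} of $Z\subset\Lambda$ is
\[
\dim_CZ=\liminf_{r\to0}\ \inf\{t\in[0,m_0]:\mathcal M(Z,\Phi_f(t),0,r)=0\},
\]
with $\inf\emptyset=m_0$. The weights decrease in $t$, so the definitions give at once
\begin{equation}\label{sign}
P_Z(f,\Phi_f(t))>0\Rightarrow\dim_CZ\ge t,\qquad
P_Z(f,\Phi_f(t))<0\Rightarrow\dim_CZ\le t.
\end{equation}

\begin{maintheorem}[\cite{CWZ}]\label{A}
Let $\Lambda$ be a repeller of a $C^{1+\alpha}$ map $f$, and let $\mu$ be an ergodic measure on $\Lambda$.
\begin{enumerate}
\item The unique root of $P_\mu(f,\Phi_f(t))=0$ is $\dim_{\mathrm L}\mu$.
\item If $h_\mu(f)>0$, there are compact invariant sets $\Lambda_\eps\subset\Lambda$ such that $\dim_C\Lambda_\eps\to\dim_{\mathrm L}\mu$ as $\eps\to0$.
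\end{enumerate}
\end{maintheorem}

\subsection{Dimension approximation in non-uniformly hyperbolic systems}
A \emph{horseshoe} is an infinite, transitive, totally disconnected, locally maximal hyperbolic set. Let $f$ be a diffeomorphism of $M$ and $\mu$ an ergodic measure. Assume that
\begin{equation}\tag{H}\label{H}
h_\mu(f)>0,\text{ and $\mu$ has exactly two Lyapunov exponents }\lambda_u>0>\lambda_s.
\end{equation}
The Oseledets splitting $E^u\oplus E^s$ is \emph{dominated} if, for some $N$ and a.e.\ $x$, we have $|D_xf^Nv|\ge2|D_xf^Nw|$ for all unit vectors $v\in E^u$ and $w\in E^s$. It then extends to a continuous dominated splitting over $\operatorname{supp}\mu$.

\begin{maintheorem}[\cite{CWZ}]\label{B}
Assume \eqref{H} and let $f$ be $C^{1+\alpha}$. For every $\eps>0$ there is a horseshoe $\Lambda_\eps$ with $|\Dim\Lambda_\eps-\Dim\mu|<\eps$.
\end{maintheorem}

\begin{maintheorem}[\cite{CWZ}]\label{C}
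Assume \eqref{H}, let $f$ be $C^1$, and let the Oseledets splitting be dominated. Then the conclusion of Theorem \ref{B} holds.
\end{maintheorem}

We use Katok's approximation theorem in the following form.

\begin{theorem}[{\cite[Theorem 3.3]{ACW}, \cite[Theorem 1.1]{WZC}}]\label{katok}
In the setting of Theorem \ref{B} or \ref{C}, for every $\eps>0$ there are $L\ge1$ and a totally disconnected, locally maximal hyperbolic set $X$ such that $\htop(f|_X)>h_\mu(f)-\eps$ and
\begin{equation}\label{rates}
e^{L(\lambda_i-\eps)}<|D_xf^Lv|<e^{L(\lambda_i+\eps)}
\end{equation}
for all $x\in X$, $i\in\{u,s\}$ and unit vectors $v\in E^i(x)$.
\end{theorem}

The set built in \cite{WZC} is the union of the iterates of a horseshoe for a power of $f$. To make it locally maximal for $f$ itself, use Anosov's theorem \cite{An}: every neighbourhood of a totally disconnected hyperbolic set contains a locally maximal hyperbolic set containing it. In a small neighbourhood, \eqref{rates} persists by continuity and total disconnectedness persists by expansiveness.

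\section{Proofs}\label{proofs}

\subsection{Two elementary lemmas}

\begin{lemma}\label{cone}
For $-m\le k\le n$, let $w_k=w_k^E+w_k^F$ be a vector in a space $E_k\oplus F_k$ whose norm satisfies $\|w\|=\max\{\|w^E\|,\|w^F\|\}$. For $k<n$, let $A_k$ be a linear map sending $E_k$ into $E_{k+1}$ and $F_k$ into $F_{k+1}$, with $\|A_kv\|\ge a_k\|v\|$ on $E_k$ and $\|A_kv\|\le b_k\|v\|$ on $F_k$. Suppose that
\[
\|w_{k+1}-A_kw_k\|\le\eta\|w_k\|\quad\text{and}\quad a_k-\eta\ge b_k+\eta.
\]
\begin{enumerate}
\item[(a)] If $\|w_0^E\|\ge\|w_0^F\|$, then $\|w_n\|\ge\|w_0\|\prod_{k=0}^{n-1}(a_k-\eta)$.
\item[(b)] If $\|w_0^E\|<\|w_0^F\|$, then $\|w_0\|\le\|w_{-m}\|\prod_{k=-m}^{-1}(b_k+\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We always have $\|w_{k+1}^F\|\le(b_k+\eta)\|w_k\|$. If $\|w_k^E\|\ge\|w_k^F\|$, then
\[
\|w_{k+1}^E\|\ge(a_k-\eta)\|w_k\|\ge\|w_{k+1}^F\|.
\]
So this condition propagates forward, which proves (a). In case (b) it fails for all $k\le0$. Hence $\|w_{k+1}\|=\|w_{k+1}^F\|\le(b_k+\eta)\|w_k\|$ for all $k<0$.
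\end{proof}

The second lemma is a standard averaging argument; compare \cite{CFH}.

\begin{lemma}\label{sub}
Let $\{\phi_n\}$ be continuous and sub-additive, $L\ge1$ and $\eps>0$. There is a constant $c$ such that, for all small $r$ and all $x$ and $n$,
\[
\sup_{B_n(x,r)}\phi_n\le\frac1L\sum_{k<n}\phi_L(f^kx)+n\eps+c.
\]
Consequently, let $\mu$ be ergodic and $\beta>\lim\frac1n\int\phi_n\,d\mu$. Then for all small $r$ and a.e.\ $x$, we have $\sup_{B_n(x,r)}\phi_n\le n\beta$ for all large $n$.
\end{lemma}

\begin{proof}
Cutting $[0,n)$ at the times $k\equiv j\pmod L$ gives $\phi_n\le\sum_{k<n,\,k\equiv j}\phi_L\circ f^k+c$. Average over $j=0,\dots,L-1$ and use the uniform continuity of $\phi_L$. For the consequence, take $L$ large and $\eps$ small, and apply Birkhoff's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Write $h=h_\mu(f)$.

\subsubsection{The pressure of the measure}
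Statement (1) follows from the formula
\begin{equation}\label{Pmu}
P_\mu(f,\Phi_f(t))=h-\chi(t).
\end{equation}
It is due to \cite{CHZ}, and here is a direct proof. Fix $t$ and $\eps>0$. Let $Z_j$ be the set of $x$ such that, for all $n\ge j$,
\begin{gather*}
e^{-n(h+\eps)}\le\mu(B_n(x,r/2))\le\mu(B_n(x,2r))\le e^{-n(h-\eps)},\\
n(\chi(t)-\eps)\le\inf_{B_n(x,r)}\varphi^t(\cdot,f^n)\le\varphi^t(x,f^n)\le n(\chi(t)+\eps).
\end{gather*}
For small $r$, (E1) and Lemma \ref{sub} show that $Z=\bigcup_jZ_j$ has full measure.

For $n\ge j$, take a maximal subset of $Z_j$ with pairwise $d_n$-distances at least $r$. Its balls $B_n(\cdot,r/2)$ are disjoint, so it has at most $e^{n(h+\eps)}$ points. Its balls $B_n(\cdot,r)$ cover $Z_j$, and each has weight at most $e^{-n(p+\chi(t)-\eps)}$. Thus $\mathcal M(Z_j,\Phi_f(t),p,r)=0$ for $p>h-\chi(t)+2\eps$, and the same holds for $Z$.

Now let $p=h-\chi(t)-2\eps$ and choose $j$ with $\mu(Z_j)>1/2$. A ball $B_n(\cdot,r)$ with $n\ge j$ that meets $Z_j$ has measure at most $e^{-n(h-\eps)}$ and weight at least $e^{-n(h-\eps)}$. Hence $\mathcal M(Y,\Phi_f(t),p,r)\ge1/2$ whenever $\mu(Y)=1$. This proves \eqref{Pmu}.

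\subsubsection{Products of matrices}
We turn to (2). After decreasing $\kappa$ slightly, the local inverse of $f$ that sends $fx$ to $x\in\Lambda$ is defined and $\kappa^{-1}$-Lipschitz on a ball of fixed radius. It takes values in $U$, so it sends points of $\Lambda$ into $\Lambda$. Fix $\eps>0$ such that $2\eps<\min\{h,\alpha\log\kappa\}$ and distinct exponents differ by more than $6\eps$.

There is $\eta>0$ with the following property. If $T$ is a product of $k$ invertible matrices, each within $\eta$ of $\mathcal A_\eps$, then its singular values satisfy
\begin{equation}\label{sv}
|\log\sigma_i(T)-k\chi_i|\le2\eps k+O(1),\qquad 1\le i\le m_0.
\end{equation}
Indeed, for small $\eta$, Lemma \ref{cone}(a) gives $\|Tv\|\ge e^{k(\chi_i-2\eps)}\|v\|$ on $E=\bigoplus_{\lambda\ge\chi_i}V_\lambda$, a space of dimension at least $m_0-i+1$. Lemma \ref{cone}(b) with $F=\bigoplus_{\lambda\le\chi_i}V_\lambda$ gives $\|Tv\|\le e^{k(\chi_i+2\eps)}\|v\|$ on $T^{-1}F$, a space of dimension at least $i$. The min--max principle yields \eqref{sv}.

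\subsubsection{The invariant set}
Apply (E4) over the natural extension $(\hat f,\hat\mu)$, and write $x\in\Lambda$ for the projection of $\hat x$. By (E1), we can choose $\delta>0$ and shrink $G$ so that $\mu(B_n(x,\delta))\le e^{-n(h-\eps)}$ for all $\hat x\in G$ and $n\ge n_0$.

Pick a frame $C_*$, based at a point $z\in\Lambda$, in the support of the distribution of $C_{\hat x}$ over $G$. Let $\rho<\delta/6$ be small; the conditions imposed on it below do not depend on $n$. Let $Q$ be the set of $\hat x\in G$ such that $d(x,z)<\rho$ and $C_{\hat x}$ is $\rho$-close to $C_*$ in the frame bundle. Then $\hat\mu(Q)>0$.

By the mean ergodic theorem, $\hat\mu(Q\cap\hat f^{-n}Q)>\hat\mu(Q)^2/2$ for arbitrarily large $n$. For such $n$, a maximal $(d_n,\delta)$-separated subset of the projection of $Q\cap\hat f^{-n}Q$ has at least $\frac12\hat\mu(Q)^2e^{n(h-\eps)}$ points. Fixing one large $n$, we obtain
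\[
\hat x_1,\dots,\hat x_N\in Q\cap\hat f^{-n}Q,\qquad N=\lceil e^{n(h-2\eps)}\rceil\le e^{nh},
\]
with $d_n(x_i,x_j)\ge\delta$ for $i\ne j$.

Let $D=\Lambda\cap\overline B(z,2\rho)$, and let $g_i$ be the inverse branch of $f^n$ that sends $f^nx_i$ to $x_i$. Then
\begin{equation}\label{shadow}
d(f^ky,f^kx_i)\le3\rho\kappa^{k-n}\qquad(y\in g_i(D),\ 0\le k\le n).
\end{equation}
So the contractions $g_i$ map $D$ into itself, as $n$ is large. Their images are disjoint, as $6\rho<\delta$. On their attractor $K$, the map $f^n$ is conjugate to the one-sided full shift on $N$ symbols. The set $\Lambda_\eps=K\cup fK\cup\dots\cup f^{n-1}K$ is compact and invariant, and
\begin{equation}\label{ent}
h-2\eps\le\htop(f|_{\Lambda_\eps})=\tfrac1n\log N\le h.
\end{equation}

Follow the orbit of a point of $K$ in blocks of length $n$. On a block starting at $y\in g_i(D)$, give $T_{f^ky}M$, for $0\le k<n$, the frame obtained from $C_{\hat f^k\hat x_i}$ by parallel transport. Because $\hat f^n\hat x_i\in G$, this frame and its inverse have norm at most $\ell e^{\eps(n-k)}$. Let $H$ be a H\"older constant of $Df$. By \eqref{shadow}, the matrix of $D_{f^ky}f$ in the transported frames differs from an element of $\mathcal A_\eps$ by at most
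\[
\ell^2e^{2\eps(n-k)}H(3\rho\kappa^{k-n})^\alpha\le\ell^2H(3\rho)^\alpha.
\]
At the end of the block we must also change from the transport of $C_{\hat f^n\hat x_i}$ to that of some $C_{\hat x_j}$. Both tend to $C_*$ as $\rho\to0$, so the transition matrix tends to the identity. Thus for small $\rho$ every matrix along the orbit is within $\eta$ of $\mathcal A_\eps$. The frames and their inverses are bounded by $\ell e^{\eps n}$, so \eqref{sv} gives a constant $c$ with
\begin{equation}\label{unif}
|\varphi^t(y,f^k)-k\chi(t)|\le2m_0\eps k+c\qquad(y\in\Lambda_\eps,\ k\ge1,\ 0\le t\le m_0).
\end{equation}

\subsubsection{Its dimension}
Put $\theta=(2m_0+3)\eps$ and fix $t$. By \eqref{ent}, the set $\Lambda_\eps$ carries an ergodic measure $\nu$ with $h_\nu(f)>h-3\eps$. Formula \eqref{Pmu} for $\nu$, together with \eqref{unif}, gives
\[
P_{\Lambda_\eps}(f,\Phi_f(t))\ge P_\nu(f,\Phi_f(t))\ge h-\chi(t)-\theta.
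\]
Conversely, for small $r$ and large $k$, the set $\Lambda_\eps$ is covered by at most $e^{k(h+\eps)}$ balls $B_k(y,r)$ with $y\in\Lambda_\eps$. By \eqref{unif} and Lemma \ref{sub} with $L$ large, we have $-\varphi^t(\cdot,f^k)\le k(-\chi(t)+\theta-\eps)+O(1)$ on each of them. Hence $P_{\Lambda_\eps}(f,\Phi_f(t))\le h-\chi(t)+\theta$.

The slopes of $\chi$ are at least $\chi_1$, so \eqref{sign} gives $|\dim_C\Lambda_\eps-\dim_{\mathrm L}\mu|\le\theta/\chi_1$. This tends to $0$ with $\eps$. \qed

\subsection{Proof of Theorems \ref{B} and \ref{C}}
Write $h=h_\mu(f)$. For small $\eps$ of either sign, put
\[
\Delta(\eps)=\frac1{\lambda_u+\eps}+\frac1{|\lambda_s|+\eps},\qquad
R_\eps(m,n)=\max\{e^{-n(\lambda_u+\eps)},\,e^{-m(|\lambda_s|+\eps)}\}.
\]
As $\rho\to0$, the least $m$ and $n$ with $R_\eps(m,n)\le\rho$ satisfy
\begin{equation}\label{balance}
m+n=\Delta(\eps)\,|\log\rho|+O(1).
\end{equation}
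We show that the dimensions of the horseshoes tend to $h\Delta(0)$, and then that $\Dim\mu=h\Delta(0)$.

\subsubsection{Comparing balls with Bowen balls}

\begin{lemma}\label{lower}
Let $\eps\ge0$. If $\nu$ is ergodic and its exponents lie in $[\lambda_s-\eps,\lambda_u+\eps]$, then $\underline d_\nu\ge h_\nu(f)\Delta(\eps)$ a.e.
\end{lemma}

\begin{proof}
Let $\gamma>\eps$ and apply Lemma \ref{sub} to $\log\|Df^k\|$. For small $r$ and a.e.\ $x$, there is $c\ge1$ such that $\|D_yf^k\|\le ce^{k(\lambda_u+\gamma)}$ for all $k\ge1$ and $y\in B_k(x,r)$.

Suppose that $c\rho e^{n(\lambda_u+\gamma)}\le r$. If $B(x,\rho)\subset B_k(x,r)$ for some $k\le n$, the mean value inequality gives $B(x,\rho)\subset B_{k+1}(x,r)$. By induction, $B(x,\rho)\subset B_{n+1}(x,r)$.

Argue likewise for $f^{-1}$ and take the largest admissible $m$ and $n$. Then $B(x,\rho)\subset B_{m,n}(x,r)$ with $m+n=\Delta(\gamma)|\log\rho|+O(1)$. Apply the two-sided form of (E1), let $r\to0$, and then let $\gamma\to\eps$.
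\end{proof}

\begin{lemma}\label{upper}
Let $E^u\oplus E^s$ be a continuous invariant splitting over a compact invariant set $K$, and let $g=f^L$. Put $a(x)=\|(D_xg|_{E^u})^{-1}\|^{-1}$ and $b(x)=\|D_xg|_{E^s}\|$, and assume that $a\ge4b$ on $K$. There are $r,c>0$ such that, for $x\in K$ and $y\in B_{mL,nL}(x,r)$,
\[
d(x,y)\le c\max\Big\{\prod_{k=0}^{n-1}\frac2{a(g^kx)},\ \prod_{k=1}^m2b(g^{-k}x)\Big\}.
\]
\end{lemma}

\begin{proof}
The norm $\max\{|v^u|,|v^s|\}$ is uniformly equivalent to the Riemannian norm over $K$. Let $w_k=\exp_{g^kx}^{-1}(g^ky)$ and $\eta=\min_Kb$. Since $g$ is $C^1$, for small $r$ we have $\|w_{k+1}-D_{g^kx}g\,w_k\|\le\eta\|w_k\|$. Also $a-\eta\ge a/2\ge2b\ge b+\eta$. Apply Lemma \ref{cone}, noting that $w_n$ and $w_{-m}$ are bounded.
\end{proof}

\subsubsection{The dimension of the horseshoes}
Fix a small $\eps>0$ and take $X$ from Theorem \ref{katok}. We first find a horseshoe $\Lambda_\eps\subset X$ with
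\begin{equation}\label{trim}
h-\eps<\htop(f|_{\Lambda_\eps})<h.
\end{equation}
The map $f|_X$ is conjugate to the edge shift of a finite graph \cite[\S18.7]{KH}. For arbitrarily large $n$, some vertex has at least $N=\lfloor e^{n(h-\eps)}\rfloor+1$ closed paths of length $n$. The concatenations of $N$ of them generate a transitive subshift $S$ of entropy $\frac1n\log N\in(h-\eps,h)$. Let $S_q\supset S$ consist of the sequences all of whose words of length $q\ge2$ occur in $S$. It is a transitive subshift of finite type in $X$, and its entropy tends to that of $S$ as $q\to\infty$. For large $q$ it is the required horseshoe.

By \eqref{trim}, the set $\Lambda_\eps$ carries an ergodic measure of entropy greater than $h-\eps$. By \eqref{rates}, Lemma \ref{lower} applies to this measure. Therefore
\begin{equation}\label{lo}
\dim_H\Lambda_\eps\ge(h-\eps)\Delta(\eps).
\end{equation}

Replace $L$ in \eqref{rates} by a multiple so large that $e^{L\eps}\ge2$ and $a\ge4b$. By Lemma \ref{upper}, if $x\in\Lambda_\eps$ and $L$ divides $m$ and $n$, then $B_{m,n}(x,r)$ lies within distance $cR_{-2\eps}(m,n)$ of $x$. By \eqref{trim} and invariance, at most $e^{(m+n+1)h}$ such sets cover $\Lambda_\eps$ when $m+n$ is large. Now \eqref{balance} gives
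\begin{equation}\label{up}
\overline{\dim}_B\Lambda_\eps\le h\Delta(-2\eps).
\end{equation}
By \eqref{lo} and \eqref{up}, all three dimensions of $\Lambda_\eps$ tend to $h\Delta(0)$ as $\eps\to0$.

\subsubsection{The dimension of the measure}
It remains to prove the known formula $\Dim\mu=h\Delta(0)$, which the same lemmas provide. Lemma \ref{lower} gives $\underline d_\mu\ge h\Delta(0)$ a.e.

For the upper bound, fix a small $\eps>0$. It suffices to find a partition $\xi$ of finite entropy such that, for a positive measure set of $x$,
\begin{equation}\label{atoms}
\xi_{m,n}(x)\subset B\big(x,R_{-4\eps}(m,n)\big)\quad\text{for all large }m,n.
\end{equation}
Indeed, the two-sided form of (E2) and \eqref{balance} then give $\overline d_\mu\le h\Delta(-4\eps)$ on that set. The function $\overline d_\mu$ is $f$-invariant, so the bound holds a.e., and we may let $\eps\to0$.

\smallskip
\emph{The dominated case.} Use Lemma \ref{upper} with $K=\operatorname{supp}\mu$. Domination gives $a\ge4b$ for large $L$. By Oseledets' theorem and bounded convergence, we can also arrange that
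\[
\int\Big(\big|\tfrac1L\log(a/2)-\lambda_u\big|+\big|\tfrac1L\log(2b)-\lambda_s\big|\Big)\,d\mu<\eps.
\]
Apply Birkhoff's theorem for $g=f^L$ to the integrand. On a set of positive measure, its forward and backward averages converge to a limit smaller than $\eps$. On that set, Lemma \ref{upper} gives \eqref{atoms} for any finite Borel partition into sets of diameter less than $r$. The constant $c$, and the rounding of $m$ and $n$ down to multiples of $L$, are absorbed in the exponent.

\smallskip
\emph{The $C^{1+\alpha}$ case.} Take $C_x$, $G$ and $\ell$ from (E4). Let $\tau$ be the first return time to $G$, which is integrable on $G$ by Kac's lemma. Put $\Gamma=e^{2\eps/\alpha}\max\{1,\operatorname{Lip}f\}$. For a small $r$, let $\xi$ be given by (E3) with $\psi=r\Gamma^{-\tau}$ on $G$ and $\psi=r$ elsewhere.

Suppose that $x,f^{-m}x\in G$ and $y\in\xi_{m,n}(x)$. For $-m\le k\le n$, put $w_k=\exp_{f^kx}^{-1}(f^ky)$ and $v_k=C_{f^kx}^{-1}w_k$. Let $j\le k$ be the last time with $f^jx\in G$, and write $\tau=\tau(f^jx)>k-j$. Since $d(f^jx,f^jy)\le r\Gamma^{-\tau}$, we have
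\[
|w_k|\le re^{-2\eps\tau/\alpha},\qquad \|C_{f^{k+1}x}^{-1}\|\,\|C_{f^kx}\|\le\ell^2e^{2\eps\tau}.
\]
Also $|w_{k+1}-D_{f^kx}f\,w_k|\le H|w_k|^{1+\alpha}$ for $k<n$, where $H$ depends only on $f$. Therefore
\[
\|v_{k+1}-A_kv_k\|\le H\ell^2r^\alpha\|v_k\|\qquad\text{with }A_k\in\mathcal A_\eps.
\]
For small $r$, Lemma \ref{cone} with $E=V_{\lambda_u}$ and $F=V_{\lambda_s}$ gives
\[
\|v_0\|\le\max\{e^{-n(\lambda_u-2\eps)}\|v_n\|,\ e^{-m(|\lambda_s|-2\eps)}\|v_{-m}\|\}.
\]
Here $\|v_n\|\le\ell e^{\eps n}r$ and $\|v_{-m}\|\le\ell r$, so $d(x,y)\le\ell^2rR_{-3\eps}(m,n)$. For an arbitrary large $m$, apply this with the time $m'=m-o(m)$ from \eqref{returns}. This gives \eqref{atoms} for a.e.\ $x\in G$.

\smallskip
In both cases $\underline d_\mu=\overline d_\mu=h\Delta(0)$ a.e., so $\Dim\mu=h\Delta(0)$. Together with \eqref{lo} and \eqref{up}, this proves Theorems \ref{B} and \ref{C}. \qed

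\end{document}
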